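\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\shExt}{\mathcal E\mathit{xt}}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Non-Pfaffian Subvarieties of Codimension $3$]
{A Short Proof of the Existence of Non-Pfaffian
Subcanonical Subvarieties of Codimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Eisenbud, Popescu and Walter
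that, over any infinite field, a general Lagrangian subspace in one
family of $\Lambda^4k^8$ defines a smooth fourfold of degree $336$ in
$\PP^7$ which is subcanonical but not Pfaffian.

On each affine chart the fourfold is the degeneracy locus of a general
translate of a linear space of alternating matrices. We deduce
smoothness, in all characteristics, from a lower bound on the ranks of
these matrices, and the resolution then comes from the Koszul complex
on three functions. The same argument yields the real examples and the
Enriques surfaces in characteristic $2$ found by the same authors.
\end{abstract}

\maketitle

A standard source of subvarieties of codimension $3$ in $\PP^N$ is an
alternating map $\cF\to\cF^*\otimes L$, where $\cF$ is a vector bundle
of odd rank and $L$ is a line bundle. When the submaximal Pfaffians of
the map define a subscheme $Z$ of codimension $3$, one calls $Z$
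\emph{Pfaffian}. After a suitable twist of $\cF$ and $L$, the complex
of Buchsbaum and Eisenbud \cite{BE} is then a self-dual resolution
\begin{equation}
\label{pfaffian}
0\to L\xrightarrow{p^*}\cF\to\cF^*\otimes L\xrightarrow{\,p\,}
\cO\to\cO_Z\to0 .
\end{equation}
In particular $Z$ is \emph{subcanonical}: it is Gorenstein, and
$\omega_Z\cong(\omega_{\PP^N}\otimes L^{-1})|_Z$ is a twist of $\cO_Z$.
The converse was raised in \cite{Okonek}.

\begin{question}[Okonek]
Must a smooth subcanonical subvariety of codimension $3$ be
Pfaffian\textup?
\end{question}

Walter \cite{Walter} identified a parity obstruction. Eisenbud,
Popescu and Walter \cite{EPW2} then showed that it occurs, so that the
answer is negative. Their principal example \cite[Theorem 5.1]{EPW2}
is the fourfold
\[
Z_W=\{[\xi]\in\PP^7\mid \dim\bigl(W\cap(\xi\wedge\Lambda^3k^8)\bigr)\ge3\}
\]
attached to a general Lagrangian subspace $W\subset\Lambda^4k^8$.
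They obtain its resolution from the theory of Lagrangian degeneracy
loci of their companion paper \cite{EPW1} and the Pfaffian line bundle
of the orthogonal Grassmannian. For smoothness they use Kleiman's
theorem in characteristic $0$. In characteristic $p$ they compute
tangent spaces to Schubert varieties, stratify the trivectors in seven
variables, and estimate the dimensions of a chain of incidence
varieties. We know of no other proof.

In this paper we prove the full statement of that theorem without
these tools. On each standard chart of $\PP^7$, the set $Z_W$ is the
degeneracy locus of a $35\times35$ alternating matrix $M_x-A$, where
$A$ is a general constant matrix and $M_x(\alpha)=x\wedge\alpha$ is
linear in $x$. There are three steps.
\begin{enumerate}
\item Every nonzero $M_x$ has rank $20$. The inequality $20\ge7$ is
enough to show that $M_x-A$ is locally the sum of an invertible matrix
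and the middle matrix of a Koszul complex.
\item The kernel of the matrix is therefore a line bundle on $\PP^7$.
Attaching this line bundle and its dual to the two ends gives the
resolution, and with it the canonical class and the degree.
\item The resolution shows that $\chi(\cO_{Z_W}(6))$ is odd, whereas
\eqref{pfaffian} would make it even.
\end{enumerate}

The examples and the form of their resolutions are due to Eisenbud,
Popescu and Walter. So are the ideas of presenting a pair of
Lagrangian subbundles locally by an alternating matrix \cite{EPW1},
and of tracing a failure of transversality to a pair with
$\alpha\wedge\beta=0$ \cite[Lemma 5.2]{EPW2}. The linear charts are
the alternating analogue of those used by O'Grady for EPW sextics
\cite[\S1]{OGrady}. We bound the set of such pairs by a Jacobian
estimate familiar from the study of systems of forms \cite{Birch},
\cite{KLP}. The parity argument is Walter's. Our contribution is the
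rank criterion of Lemma \ref{bertini}, which replaces the geometry of
trivectors and Schubert varieties, and the observation that once it is
proved the theory of \cite{EPW1} is no longer needed.

\subsection*{Structure of the paper}

In \S\ref{sect.lagr} we fix notation for Lagrangian subspaces. In
\S\ref{sect.koszul} we construct the resolution, and in
\S\ref{sect.parity} we prove the parity obstruction. The main theorem
and the rank criterion are in \S\ref{sect.P7}.

The last two sections are not needed for the main theorem. They apply
the same criterion to the other smooth examples in projective space
from \cite{EPW2}, whose smoothness in positive characteristic is only
indicated there: fourfolds with a prescribed cup product
(\S\ref{sect.cup}) and Enriques surfaces (\S\ref{sect.Enriques}). We
do not revisit the results of \cite{EPW2} on Schubert varieties,
Reisner's example, or the nodal curves, moduli and Frobenius action of
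Enriques surfaces.

\section{Lagrangian subspaces}
\label{sect.lagr}

Throughout, $k$ is an infinite field of any characteristic. Points,
dimensions and local properties of varieties are understood over
$\bar k$. The facts in this section are standard; see \cite{EKM}.

\subsection{Graphs}
A \emph{hyperbolic splitting} of a quadratic space $(U,q)$ of dimension
$2n$ is an identification $U=H\oplus H^*$ under which
$q(\alpha+\gamma)=\gamma(\alpha)$. All our quadratic spaces will have
one. A subspace $W\subset U$ is \emph{Lagrangian} if $\dim W=n$ and
$q|_W=0$. Then $W=W^\perp$ for the polar form of $q$, and $W$ has a
Lagrangian complement, which the polar form identifies with $W^*$.

The graph $\Gamma_A\subset H\oplus H^*$ of a linear map $A:H\to H^*$ is
Lagrangian exactly when $A(\alpha)(\alpha)=0$ for all $\alpha$. We
write $\Alt(H)$ for the space of these \emph{alternating} maps, and we
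also view them as bilinear forms on $H$. Their ranks are even.

\subsection{The two families}
The variety of Lagrangian subspaces is the disjoint union of two
irreducible varieties, called the \emph{families}. Two subspaces
belong to the same family if and only if the dimension of their
intersection is congruent to $n$ modulo $2$. The graphs $\Gamma_A$ are
the Lagrangian subspaces complementary to $H^*$, so the affine space
$\Alt(H)$ is a dense open subset of the family containing $H$.

A property holds for \emph{general} $W$ if it holds on a dense open
subset of the family. Each family is rational and $k$ is infinite, so
such a subset contains subspaces defined over $k$.

\section{The Koszul resolution}
\label{sect.koszul}

Let $f=(f_1,f_2,f_3)$ be functions on a smooth variety whose
differentials are independent at every common zero. (There may be no
common zero.) Their zero scheme is smooth of codimension $3$, and its
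structure sheaf is resolved by the self-dual Koszul complex
\begin{equation}
\label{koszul}
0\to\cO\xrightarrow{f^t}\cO^3\xrightarrow{\kappa(f)}\cO^3
\xrightarrow{\,f\,}\cO,
\qquad
\kappa(f)=\begin{pmatrix}0&f_3&-f_2\\-f_3&0&f_1\\f_2&-f_1&0\end{pmatrix}.
\end{equation}

Now let $\cE\subset U\otimes\cO$ be a subbundle on $\PP^N$ with
Lagrangian fibers, and let $W\subset U$ be a Lagrangian subspace.
Choose a Lagrangian complement, so that $U=W\oplus W^*$, and let
\[
\phi:\cE\to W\otimes\cO,\qquad
\psi:\cE\to W^*\otimes\cO=(U/W)\otimes\cO
\]
be the projections. The kernel of $\psi$ at a point $x$ is
$\cE(x)\cap W$. Put
\[
Z_W:=\{x\in\PP^N\mid\dim(\cE(x)\cap W)\ge3\}.
\]
We call $W$ \emph{transversal} to $\cE$ if, near every point, there
are bases of the source and target in which $\psi$ has the matrix
$1_{n-3}\oplus\kappa(f)$, with $f$ as above. In that case $f_1,f_2,f_3$
are local equations for $Z_W$ with its reduced structure.

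\begin{proposition}
\label{resolution}
Suppose that $W$ is transversal to $\cE$. Write $c_1(\cE)=-2ah$ and
$\ch_3(\cE)=ch^3$, where $h$ is the hyperplane class. Then $a$ is an
integer, $Z=Z_W$ is smooth of pure codimension $3$ \textup(or
empty\textup), and
\[
\deg Z=\frac{a^3}3+c,\qquad \omega_Z\cong\cO_Z(2a-N-1).
\]
There is a commutative diagram
\begin{equation}
\label{diagram}
\begin{array}{ccccccccc}
0&\to&\cO(-2a)&\to&\cE(-a)&\xrightarrow{\ \psi\ }&W^*\otimes\cO(-a)&\to&\cO\\[3pt]
&&\big\|&&\big\downarrow{\scriptstyle\phi}&&
\big\downarrow{\scriptstyle\phi^*}&&\big\|\\[3pt]
0&\to&\cO(-2a)&\to&W\otimes\cO(-a)&\xrightarrow{-\psi^*}&\cE^*(-a)&\to&\cO
\end{array}
\end{equation}
whose rows resolve $\cO_Z$ and $\omega_Z(N+1-2a)$ respectively, and
which induces an isomorphism $\eta$ between these two sheaves.
\end{proposition}

\begin{proof}
Since $\cE=\cE^\perp$, the sheaf $\cK:=\cE\cap(W\otimes\cO)$ is the
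kernel both of $\psi$ and of $\psi^*:W\otimes\cO\to\cE^*$. Attach to
$\psi$ its kernel on the left and the dual of the kernel of $\psi^*$ on
the right:
\begin{equation}
\label{complex}
0\to\cK\to\cE\xrightarrow{\,\psi\,}W^*\otimes\cO\to\cK^* .
\end{equation}
This complex is defined over $k$. The same operation applied to
$\kappa(f)$ produces \eqref{koszul}, so \eqref{complex} is locally the
direct sum of \eqref{koszul} and an identity map. Hence $\cK$ is a line
bundle $\cO(-m)$, and both \eqref{complex} and its dual resolve
$\cO_Z(m)$. It follows that
\[
\ch(\cO_Z(m))=e^{mh}-e^{-mh}+\ch(\cE)-n .
\]
The left side begins with $(\deg Z)h^3$. Comparing coefficients of $h$
gives $m=a$, and comparing coefficients of $h^3$ gives the degree.

The rows of \eqref{diagram} are \eqref{complex} and, up to a sign, its
dual, twisted by $\cO(-a)$. The cokernel of the second row is thus
both $\cO_Z$ and $\shExt^3(\cO_Z,\cO(-2a))=\omega_Z(N+1-2a)$, which
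gives $\eta$. The left square commutes because $\phi$ restricts to the
inclusion of $\cK$ in $W\otimes\cO$, and the right square is its dual.
The middle square commutes because $\phi^*\psi+\psi^*\phi$ is the polar
form of $q|_{\cE}=0$.
\end{proof}

\section{The parity obstruction}
\label{sect.parity}

We need only the following observation from the introduction of
\cite{Walter}.

\begin{lemma}[Walter]
\label{parity}
Let $N\ge5$ be odd, and let $Z\subset\PP^N$ be a Pfaffian subscheme
with $\omega_Z\cong\cO_Z(2s)$. Then $\chi(\cO_Z(s))$ is even.
\end{lemma}

\begin{proof}
Write $\omega=\omega_{\PP^N}$. As $\dim Z>0$, no nonzero power of
$\cO_Z(1)$ is trivial. So $L=\omega(-2s)$ in \eqref{pfaffian}. With
$\cG=\cF(s)$, the twist of \eqref{pfaffian} by $\cO(s)$ reads
\begin{equation}
\label{twisted}
0\to\omega(-s)\to\cG\to\cG^*\otimes\omega\to\cO(s)\to\cO_Z(s)\to0 .
\end{equation}
Since $N$ is odd, Serre duality gives
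$\chi(\cO_Z(s))=2\chi(\cO(s))+2\chi(\cG)$.
\end{proof}

\section{The fourfold of degree $336$ in $\PP^7$}
\label{sect.P7}

Let $\PP^7$ be the space of lines in a vector space $V$ with basis
$e_0,\dots,e_7$, and use the basis to identify $\Lambda^8V$ with $k$.
On $U=\Lambda^4V$ we take the divided square
\begin{equation}
\label{square}
q\Bigl(\sum u_Ie_I\Bigr)=\sum_{\{I,J\}}u_Iu_J\,e_I\wedge e_J ,
\end{equation}
summed over unordered pairs of complementary index sets. (It equals
$\frac12u\wedge u$ when $2$ is invertible.) For $0\ne\xi\in V$ put
$W_\xi=\xi\wedge\Lambda^3V$.

Fix $i$, let $T\subset V$ be the span of the $e_j$ with $j\ne i$, and
put $H=\Lambda^3T$. Then $U=(e_i\wedge H)\oplus\Lambda^4T$. Exactly one
member of each pair $\{I,J\}$ contains $i$, so
\[
q(e_i\wedge\alpha+\gamma)=e_i\wedge\alpha\wedge\gamma
\qquad(\alpha\in H,\ \gamma\in\Lambda^4T).
\]
This is a hyperbolic splitting, with $\Lambda^4T=H^*$. The $i$th
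standard chart of $\PP^7$ consists of the points $\xi=e_i+x$ with
$x\in T$. For these we have $V=k\xi\oplus T$, and so
\begin{equation}
\label{chart}
W_\xi=\xi\wedge H=\Gamma_{M_x},\qquad\text{where}\quad
M_x(\alpha)=x\wedge\alpha .
\end{equation}
The map $M_x$ is alternating because $\alpha\wedge\alpha=0$. It depends
linearly on $x$, and for $x\ne0$ its rank is $\dim\Lambda^3(T/kx)=20$.

In particular the $W_\xi$ are Lagrangian, of dimension $n=35$. They
are the fibers of the bundle $\cE\subset U\otimes\cO$ in the truncated
Koszul complex
\begin{equation}
\label{euler}
0\to\cO(-4)\to\cO(-3)^{8}\to\cO(-2)^{28}\to\cO(-1)^{56}\to\cE\to0 ,
\end{equation}
whose maps are multiplication by $\xi$. Thus $\cE\cong\Omega^4(4)$ and
$\cE^*\cong\Omega^3(4)$.

\begin{theorem}[Eisenbud--Popescu--Walter]
\label{main}
Let $k$ be an infinite field, and let $W\subset\Lambda^4V$ be a general
member of the family of Lagrangian subspaces containing the $W_\xi$.
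Then
\[
Z=\{[\xi]\in\PP^7\mid\dim(W_\xi\cap W)\ge3\}
\]
is a smooth, geometrically irreducible fourfold of degree $336$ with
$\omega_Z\cong\cO_Z(12)$, and $Z$ is not Pfaffian. There are
resolutions
\begin{gather*}
0\to\cO(-20)\to\Omega^4(-6)\xrightarrow{\,\psi\,}W^*\otimes\cO(-10)
\to\cO\to\cO_Z\to0,\\
0\to\cO(-20)\to W\otimes\cO(-10)\xrightarrow{-\psi^*}\Omega^3(-6)
\to\cO\to\omega_Z(-12)\to0,
\end{gather*}
joined by the symmetric quasi-isomorphism $(1,\phi,\phi^*,1)$ of
\eqref{diagram}.
\end{theorem}

\begin{proof}
By \eqref{chart} and Lemma \ref{bertini} below, $W$ is transversal to
$\cE$. From \eqref{euler} we get
\[
\ch(\cE)=56e^{-h}-28e^{-2h}+8e^{-3h}-e^{-4h}
=35-20h+\tfrac83h^3+\cdots .
\]
So Proposition \ref{resolution} applies with $a=10$ and $c=8/3$. It
gives the resolutions, and shows that $Z$ is a smooth fourfold of
degree $(1000+8)/3=336$ with $\omega_Z\cong\cO_Z(12)$. Any two
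fourfolds in $\PP^7$ meet, so smoothness implies irreducibility.

Twist the first resolution by $\cO(6)$. Since $\chi(\cO(-4))=0$,
$\chi(\Omega^4)=1$ and $\chi(\cO(-14))=-\chi(\cO(6))$, we find
\[
\chi(\cO_Z(6))=2\chi(\cO(6))+1 .
\]
By Lemma \ref{parity}, $Z$ is not Pfaffian.
\end{proof}

\begin{lemma}
\label{bertini}
Let $3\le N\le9$, and let $\cE\subset U\otimes\cO$ be a subbundle of
odd rank $n$ on $\PP^N$ with the following property.
\begin{itemize}
\item[$(*)$] For each standard chart $T\cong k^N$ there are a
hyperbolic splitting $U=H\oplus H^*$ and a linear map $T\to\Alt(H)$,
$x\mapsto M_x$, such that $\cE(x)=\Gamma_{M_x}$ for all $x$, and
$\rank M_x\ge N$ for all $x\ne0$.
\end{itemize}
Then a general $W$ in the family containing the fibers of $\cE$ is
transversal to $\cE$.
\end{lemma}

\begin{proof}
There are finitely many charts, so it suffices to work on one of them
and to take $W=\Gamma_A$ with $A\in\Alt(H)$ general. Identify $H$ with
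$\cE(x)$ by $\alpha\mapsto\alpha+M_x\alpha$, and $U/W$ with $H^*$ by
$\alpha+\gamma\mapsto\gamma-A\alpha$. Then
\[
\psi=M_x-A .
\]
Call a two-dimensional subspace $P\subset H$ a \emph{null plane} if
all the forms $M_x$ vanish on $P\times P$.

\smallskip
\emph{Step 1. The null planes have codimension at least $N$ in
$\Gr(2,H)$.}
Define $\mu:H\times H\to T^*$ by
$\mu(\alpha,\beta)(x)=M_x(\alpha,\beta)$. If $d\mu$ is not surjective
at $(\alpha,\beta)$, then some $x\ne0$ annihilates its image, which
says that $\alpha,\beta\in\ker M_x$. Such pairs form a set of dimension
at most
\[
(N-1)+2(n-N)<2n-N .
\]
Elsewhere $\mu$ is smooth. Hence $\dim\mu^{-1}(0)\le2n-N$. The
independent pairs in $\mu^{-1}(0)$ are the bases of the null planes, so
these planes form a set of dimension at most $2n-4-N$.

\smallskip
\emph{Step 2. For general $A$, no $\ker(M_x-A)$ contains a null plane
or has dimension $\ge5$.}
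The alternating forms whose kernel contains a given $r$-dimensional
subspace form a linear space of dimension
\[
\binom{n-r}2=\dim\Alt(H)-\dim\Gr(r,H)-\binom r2 .
\]
If the subspace varies in a set of codimension $e$ in $\Gr(r,H)$, these
forms therefore sweep out a set of codimension at least
$e+\binom r2$ in $\Alt(H)$. For the null planes this is at least $N+1$.
For all five-dimensional subspaces it is $10\ge N+1$. Let $\Sigma$ be
the union of these two sets of forms. Then the differences $M_x-B$,
with $x\in T$ and $B\in\Sigma$, lie in a proper closed subset of
$\Alt(H)$. Take $A$ outside it.

\smallskip
\emph{Step 3. The local form of $\psi$.}
Fix $x_0\in T$ and put $F=\ker(M_{x_0}-A)$. Since $n$ is odd, $F$ has
dimension $1$ or $3$. With respect to a decomposition $H=H'\oplus F$,
write
\[
M_x-A=\begin{pmatrix}B_1&C\\-C^t&B_2\end{pmatrix}.
\]
At $x_0$ the block $B_1$ is invertible, while $C$ and $B_2$ vanish. So
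near $x_0$ the matrix is congruent to $B_1\oplus S$, where
$S=B_2+C^tB_1^{-1}C$ is alternating and agrees with $B_2$ to first
order at $x_0$.

If $\dim F=1$, then $S=0$, and we may take $f=(1,0,0)$. If $\dim F=3$,
then $S=\kappa(f)$ for a triple $f$ whose differential at $x_0$ is the
map
\[
T\to\Lambda^2F^*,\qquad x\mapsto M_x|_{F\times F}.
\]
If this map were not surjective, a nonzero element of $\Lambda^2F$ would
annihilate its image. That element has the form $\alpha\wedge\beta$,
because $\dim F=3$. Then $\alpha$ and $\beta$ would span a null plane in
$F$, contrary to Step 2. So $df_1,df_2,df_3$ are independent near
$x_0$.
\end{proof}

This completes the proof of Theorem \ref{main}. The submaximal
Pfaffians of $B_1\oplus\kappa(f)$ generate the ideal $(f_1,f_2,f_3)$, so
the scheme structure put on $Z_W$ in \cite{EPW1} is the smooth one used
here.

\section{Fourfolds with a prescribed cup product}
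\label{sect.cup}

The remaining examples also involve bundles of even rank. As in
\cite[\S2]{EPW1}, one changes the parity by adding a hyperbolic plane.

\begin{lemma}
\label{even}
Let $3\le N\le9$, and suppose that $\cE$ satisfies $(*)$ and has even
rank $n$. Then a general $W$ in the family opposite to that of the
fibers of $\cE$ is transversal to $\cE$.
\end{lemma}

\begin{proof}
Let $U'=U\oplus ku\oplus kv$, with the form
$q'(z+\lambda u+\nu v)=q(z)+\lambda\nu$. The bundle
$\cE'=\cE\oplus\cO u$ has odd rank and satisfies $(*)$, with the maps
$M_x\oplus0$. So a general $W'$ in the family of its fibers is
transversal to $\cE'$.

For $W'$ in this family with $u\notin W'$, let $W$ be the image of
$W'\cap u^\perp$ in $u^\perp/ku=U$. This defines a morphism onto the
family opposite to that of the fibers of $\cE$, with section
$W\mapsto W\oplus kv$. Hence a general $W$ comes from a transversal
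$W'$. Since $u^\perp+W'=U'$, we have $U'/(W'+ku)=U/W$. So $\psi$ has
the same cokernel as the map $\psi'$ belonging to $\cE'$ and $W'$. By
the uniqueness of minimal presentations, a square matrix over a
Noetherian local ring is determined up to changes of bases by its size
and its cokernel. As $\psi'$ is locally $1_{n-2}\oplus\kappa(f)$, it
follows that $\psi$ is locally $1_{n-3}\oplus\kappa(f)$.
\end{proof}

The next statement is \cite[Theorem 6.1]{EPW2}. Our computation of the
pairing is a condensed form of the one given there.

\begin{theorem}
\label{cup}
Let $b$ be a nondegenerate symmetric bilinear form on a $k$-vector
space $D$ of dimension $d\ge1$, and put $s=10d-4$. There are a smooth
fourfold $Z\subset\PP^7_k$ of degree $(1000d^3+8d)/3$ and an
isomorphism $\omega_Z\cong\cO_Z(2s)$ for which the cup product form on
$H^2(\cO_Z(s))$ is isometric to $b$.
\end{theorem}

\begin{proof}
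Give $U=D\otimes\Lambda^4V$ the tensor product quadratic form. Its
value on $y\otimes u$ is $b(y,y)q(u)$, and its polar form is the tensor
product of $b$ with the wedge pairing. The bundle
$\cE=D\otimes\Omega^4(4)$ has Lagrangian fibers. It satisfies $(*)$,
with the maps $b\otimes M_x$ of rank $20d$. Choose a transversal $W$ by
Lemma \ref{bertini} or Lemma \ref{even}. Proposition \ref{resolution},
with $a=10d$ and $c=8d/3$, gives everything except the pairing.

Twist \eqref{diagram} by $\cO(s)$. Its two rows become Serre dual
complexes on $\PP^7$. Line bundles on $\PP^7$ have no intermediate
cohomology, so the rows give identifications
\[
H^2(\cO_Z(s))=H^4(\cE(-4)),\qquad H^2(\omega_Z(-s))=H^3(\cE^*(-4)),
\]
which respect Serre duality up to sign. The outer vertical maps are
identities, and the cone of the map between the two middle pairs of
terms is the exact sequence
\[
0\to\cE(-4)\to U\otimes\cO(-4)\to\cE^*(-4)\to0 .
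\]
So the map induced by $\eta$ on $H^2$ is, up to sign, the inverse of
the connecting isomorphism $\delta:H^3(\cE^*(-4))\to H^4(\cE(-4))$. The
cup product is therefore isometric to the form
$\pm\langle\delta y,y'\rangle$ on $H^3(\cE^*(-4))$.

The displayed sequence is the tensor product of $D$ with
\[
0\to\Omega^4\to\Lambda^4V\otimes\cO(-4)\to\Omega^3\to0,
\]
and its outer terms are paired by the tensor product of $b$ with the
pairing of $\Omega^4$ and $\Omega^3$. Our form is thus the tensor
product of $b$ with a nonzero form on the line $H^3(\Omega^3)$, that
is, a nonzero multiple of $b$. Rescaling $\eta$ removes the factor.
\end{proof}

\begin{corollary}
If $k=\mathbb R$ and $b$ is positive definite on $\mathbb R^2$, then
the fourfold $Z$, of degree $2672$, is not Pfaffian over $\mathbb R$.
\end{corollary}

\begin{proof}
A resolution \eqref{twisted} would give an exact sequence
\[
H^3(\cG)\to H^3(\cG^*\otimes\omega)\to H^2(\cO_Z(s))\to
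H^4(\cG)\to H^4(\cG^*\otimes\omega).
\]
The first and last maps are Serre dual up to sign, so the image of the
second map is a line in the plane $H^2(\cO_Z(s))$. Its classes come
from the subcomplex $\cG^*\otimes\omega\to\cO(s)$. The self-duality of
\eqref{twisted} induces the cup product up to a nonzero scalar, and it
pairs this subcomplex with itself to zero. So the line is isotropic,
which is impossible for a definite form.
\end{proof}

This isotropy condition is again Walter's. As noted in
\cite[Corollary 6.2]{EPW2}, the same fourfold becomes Pfaffian over
$\mathbb C$. That assertion rests on the converse of Lemma \ref{parity}
over $\mathbb C$, which is part of the main theorem of \cite{Walter}
and which we do not reprove.

\section{Enriques surfaces in characteristic $2$}
\label{sect.Enriques}

Now let $k$ have characteristic $2$ and let $\dim V=6$. Formula
\eqref{square} defines a quadratic form on $U=\Lambda^3V$. The
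subspaces $\xi\wedge\Lambda^2V$ are the fibers of a bundle
$\cE\cong\Omega^3(3)$ of rank $10$ on $\PP^5$. The description
\eqref{chart} holds with $H=\Lambda^2T$, and $M_x$ is alternating
because $\alpha\wedge\alpha=0$ in characteristic $2$. For $x\ne0$ its
rank is $\dim\Lambda^2(T/kx)=6\ge5$, so $\cE$ satisfies $(*)$. We
recover the surfaces of \cite[Theorem 8.6]{EPW2}.

\begin{theorem}
Let $W\subset\Lambda^3V$ be general in the family opposite to that of
the fibers of $\cE$. Then $Z=Z_W\subset\PP^5$ is a smooth nonclassical
Enriques surface of degree $10$ which is not Pfaffian. It has the
resolutions \eqref{diagram} with $a=3$.
\end{theorem}

\begin{proof}
The analogue of \eqref{euler} gives
\[
\ch(\cE)=15e^{-h}-6e^{-2h}+e^{-3h}=10-6h+h^3+\cdots .
\]
By Lemma \ref{even} and Proposition \ref{resolution}, $Z$ is a smooth
surface of degree $9+1=10$ with $\omega_Z\cong\cO_Z$ and with a
resolution
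\[
0\to\cO(-6)\to\Omega^3\to\cO(-3)^{10}\to\cO\to\cO_Z\to0 .
\]
The only nonzero cohomology groups of these four bundles are the lines
$H^0(\cO)$, $H^3(\Omega^3)$ and $H^5(\cO(-6))$. Hence $h^i(\cO_Z)=1$
for $i=0,1,2$. A smooth connected projective surface with trivial
canonical bundle and $\chi(\cO_Z)=1$ is a nonclassical Enriques surface
\cite{BM}. Since $\chi(\cO_Z)$ is odd, Lemma \ref{parity} shows that
$Z$ is not Pfaffian.
\end{proof}

\end{document}
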